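\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\let\cal\mathcal
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Hankel operators with complex symbols]{Spectral theory of Hankel operators with complex piecewise continuous symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hankel operators with piecewise continuous symbols, assuming neither self-adjointness nor that the number of jumps is finite. The essential spectrum is a star of segments in the complex plane. Under a Dini condition at the jumps we show that, off a closed set of zero length, the operator is locally similar to a normal operator to which every segment contributes absolutely continuous spectrum of multiplicity one. If the one-sided limits at the jumps are attained at the rate $\exp(-p(|\ln t|))$, where $p$ is regular and $\int^\infty p(x)x^{-3/2}dx=\infty$, then the exceptional points and the eigenvalues can accumulate only at zero. Both integral conditions are sharp. In the self-adjoint case we obtain the spectral theorem of Pushnitski and Yafaev under weaker assumptions, and under their assumptions we exclude accumulation of eigenvalues at non-zero thresholds.
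\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
Let $\omega$ be a bounded function on the unit circle $\T$ with Fourier coefficients $\hat\omega_n$. The Hankel operator $H=H(\omega)$ has the matrix $(\hat\omega_{n+m})$ in $\cal H=\ell^2(\mathbb Z_+)$. We identify $\cal H$ with the Hardy subspace of $L^2(\T)$. Then $H=P_+\omega J$, where $P_+$ is the orthogonal projection onto $\cal H$ and $(Jf)(\mu)=f(\bar\mu)$.

We always suppose that $\omega$ is piecewise continuous: the limits $\omega(a_\pm)=\omega(ae^{\pm i0})$ exist at every $a\in\T$. The non-zero jumps $\varkappa(a)=\omega(a_+)-\omega(a_-)$ are then finite in number or tend to zero. Put $\kappa_a=\varkappa(a)/(2i)$, and call $a$ \emph{active} if $\kappa_a\kappa_{\bar a}\ne0$. Let $\{\sigma_j\}$ be the list, with repetitions, made up of the non-zero numbers among $\kappa_1,\kappa_{-1}$ and of both square roots of $\kappa_a\kappa_{\bar a}$ for every active $a$ with $\Im a>0$. By a theorem of S.~C.~Power \cite{Po},
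\[
\spec_{\rm ess}(H)=\Sigma:=\{0\}\cup\bigcup_j\,[0,\sigma_j].
\]
The rest of the spectrum consists of isolated eigenvalues. The points of $\cal T=\{0\}\cup\{\sigma_j\}$ are called thresholds. For $\lambda\in\Sigma\setminus\cal T$, let $n(\lambda)$ be the number of segments $[0,\sigma_j]$ containing $\lambda$.

The structure of $H$ on $\Sigma$ has been studied in the self-adjoint case $\omega(\bar\mu)=\overline{\omega(\mu)}$; see J.~S.~Howland \cite{Ho1,Ho2} and D.~R.~Yafaev \cite{Y}. Our starting point is the theorem of A.~Pushnitski and D.~R.~Yafaev \cite{PY}. They consider self-adjoint operators with finitely many jumps, at each of which
\begin{equation}\label{log}
\omega(\mu)-\omega(a_\pm)=O\big(\big|\ln|\mu-a|\big|^{-\beta_0}\big),\qquad \mu\to a_\pm .
\end{equation}
For $\beta_0>1$ they prove that the absolutely continuous (a.c.) spectrum has multiplicity $n(\lambda)$. For $\beta_0>2$ they prove that there is no singular continuous spectrum, and that the eigenvalues outside $\cal T$ have finite multiplicities and accumulate at most at $\cal T$.

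\medskip
{\bf 1.2.}
The aim of this paper is to prove a theorem of this kind in the setting of Power's formula, that is, for arbitrary complex jumps, and to find the exact conditions for its two parts. We know of no earlier description of a non-self-adjoint $H$ on $\Sigma$. The following notion replaces the spectral theorem.

\begin{definition}
A point $\lambda\in\Sigma\setminus\cal T$ is \emph{regular} if it lies inside a segment $\Delta\subset\Sigma\setminus\cal T$ with the following property. The space $\cal H$ is a direct sum of closed $H$-invariant subspaces $\cal H_1$ and $\cal H_2$, the operator $H|_{\cal H_1}$ is similar to multiplication by the independent variable in $L^2(\Delta;\C^{n(\lambda)})$, and $\lambda\notin\spec(H|_{\cal H_2})$. All other points of $\spec(H)$ form the \emph{exceptional set} $\cal N$.
\end{definition}

The set $\cal N$ is closed and contains all eigenvalues. If $H=H^*$, regularity means that the spectrum near $\lambda$ is purely a.c. of multiplicity $n(\lambda)$.

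In their simplest form our results (Theorems~\ref{A}--\ref{C}) are as follows. Conditions are imposed only at the active points, with no uniformity in these points.

\smallskip
$1^0$ {\it If \eqref{log} holds with $\beta_0>1$, then $\cal N\cap\Sigma$ has zero length. For $\beta_0=1$ there may be no regular points at all.}

$2^0$ {\it If $\omega(\mu)-\omega(a_\pm)=O\big(\exp(-c_a\big|\ln|\mu-a|\big|^{1/2})\big)$ with $c_a>0$, then $\cal N$ can accumulate only at $0$, and all non-zero eigenvalues have finite algebraic multiplicities. The exponent $1/2$ cannot be lowered.}

$3^0$ {\it If $H$ is self-adjoint, then all the conclusions of \cite{PY} quoted above hold for $\beta_0>1$. For $\beta_0>2$ the eigenvalues can accumulate only at $0$, and this fails for $\beta_0=2$.}
\smallskip

In fact we work with the mean square deviations
\[
d_a(x)=\max_\pm\Big(e^x\int_0^{e^{-x}}|\omega(ae^{\pm i\theta})-\omega(a_\pm)|^2d\theta\Big)^{1/2},\qquad x\ge0 .
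\]
Condition \eqref{log} gives $d_a(x)=O(x^{-\beta_0})$. The exact condition for $1^0$ is
\begin{equation}\label{dini}
\int_0^\infty d_a(x)\,dx<\infty\quad\text{for every active }a .
\end{equation}
Within the scale $d_a=O(e^{-p})$, with $p$ regular, the exact condition for $2^0$ is
\begin{equation}\label{car}
\int_1^\infty p(x)x^{-3/2}dx=\infty .
\end{equation}
Exactness refers to the class of all complex symbols. We do not claim that \eqref{dini} is optimal for self-adjoint operators.

\medskip
{\bf 1.3.}
We reduce the equation $(H-z)f=g$, for $z$ away from zero, to a finite system of convolution equations on a half-line with a short-range perturbation depending on $z$. The analogy between Hankel and Schr\"odinger operators behind this step is due to Howland \cite{Ho2}, and the formula for the free resolvent is that of \cite{Y}. Similarity is proved by the stationary method of T.~Kato \cite{Ka}; for local versions of that method see \cite{KY,FF}. In the self-adjoint case we also use the usual bootstrap argument of S.~Agmon \cite{Ag}.

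The prototype of $2^0$ is B.~S.~Pavlov's theorem \cite{Pa} on Schr\"odinger operators with complex potentials $O(e^{-c\sqrt x})$, together with his counterexamples; see also \cite{EG,BFV}. Condition \eqref{car} is the Carleson--Salinas--Korenblum condition of analytic quasianalyticity; see \cite{Ca,So}. The classical uniqueness theorem is not sufficient here. If one segment of $\Sigma$ ends inside another, then the perturbation determinant is analytic only in a quadrant of the local parameter, instead of a half-plane. Theorem~\ref{U} shows that \eqref{car} is nevertheless enough.

The example in $1^0$ is a Hankel analogue of a result of R.~Romanov \cite{Ro} on dissipative Schr\"odinger operators. For the example in $2^0$, Pavlov's use of inverse spectral theory is replaced by an iteration in a quotient of a weighted convolution algebra.

\medskip
{\bf 1.4.}
Section~2 contains the reduction to model operators, Section~3 the proof of similarity, and Section~4 the uniqueness theorem. The main results are stated in Section~5 and proved there, except for the counterexamples, which occupy Section~6. In Section~7 the hypotheses are translated into conditions on matrix elements.

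We write $(f,g)$ for the \emph{bilinear} pairing in $\ell^2$ or in $L^2$ of an interval, $L^t$ for the transpose of an operator $L$, and $\langle f,g\rangle$ for the scalar product. Thus $H^t=H$. The letters $C,c$ denote positive constants.

\section{Model operators}

{\bf 2.1.}
The function $\mathsf c(x)=(2\pi\cosh(x/2))^{-1}$ has Fourier transform $1/\cosh\pi\xi$. Hence the sine transform turns the operator $\mathsf C$ in $L^2(\R_+)$ with kernel $\mathsf c(x-y)-\mathsf c(x+y)$ into multiplication by $1/\cosh\pi\xi$. For $z\notin[0,1]$,
\[
(\mathsf C-z)^{-1}=z^{-1}(\Gamma(z)-I),
\]
where $\Gamma(z)$ has the kernel $g(x-y)-g(x+y)$ and
\[
g(x)=\frac1{2\pi}\int_\R\frac{e^{i\xi x}\,d\xi}{1-z\cosh\pi\xi}.
\]
A shift of the contour gives $g(x)=O(e^{-c|x|})$, locally uniformly in $z\notin[0,1]$. If $z=1/\cosh\pi k$ with $0<\Im k<1/2$, summation of residues gives (cf. \cite{Y})
\begin{equation}\label{g}
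g(x;k)=\alpha(k)e^{ik|x|}+g_1(x;k),\quad
\alpha=\frac{\coth\pi k}{i\pi},\quad
g_1=2i\alpha\,\frac{\sin k|x|}{e^{2|x|}-1}.
\end{equation}
The function $g_1$ is analytic in the strip $|\Im k|<1/2$ and is $O(e^{-|x|})$, locally uniformly in $k$. The first term in \eqref{g} contributes to the kernel of $\Gamma(z)$ the function
\begin{equation}\label{main}
-ik\alpha\int_{|x-y|}^{x+y}e^{ikt}dt
=-2ik\alpha\Big(e^{ikx}\frac{\sin ky}{k}-\frac{\sin k(y-x)_+}{k}\Big).
\end{equation}
Here $t_+=\max(t,0)$, and $k\alpha(k)$ is analytic at $k=0$. The function $k(z)$ continues analytically across $(0,1)$ from either side, with real non-zero values on $(0,1)$. Near $z=1$ it is an analytic function of $\sqrt{z-1}$ vanishing at zero.

\medskip
{\bf 2.2.}
In the rest of this section and in Section~3 we assume \eqref{dini} and fix $\eps>0$. The numbers $\sigma_1,\dots,\sigma_N$ in the next lemma are a finite part of the list $\{\sigma_j\}$, containing all its terms of modulus greater than $\eps$, supplemented by several zeros. We put $\cal G=L^2(\R_+;\C^N)$.

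\begin{lemma}\label{dec}
There are such numbers $\sigma_1,\dots,\sigma_N$, a finite set $\cal A$ of active points, a number $\delta>0$, a Hankel operator $B$ with $\|B^n\|\le C\eps^n$, and a bounded family $\varphi_{j,x}\in\cal H$ $(1\le j\le N$, $x\ge0)$ with the following properties. The formula $(Lf)_j(x)=(f,\varphi_{j,x})$ defines a bounded operator $L:\cal H\to\cal G$,
\[
H=L^tL+B,
\]
and
\begin{equation}\label{est}
\begin{split}
|(\varphi_{j,x},\varphi_{l,y})-\sigma_j\delta_{jl}\mathsf c(x-y)|&\le C\rho(y)e^{-\delta|x-y|},\\
|(\varphi_{j,x},B^n\varphi_{l,y})|&\le C\eps^n\rho(y)e^{-\delta|x-y|},\quad n\ge1,
\end{split}
\end{equation}
where
\begin{equation}\label{rho}
\rho(y)=e^{-y/4}+\sum_{a\in\cal A}\sum_{m=0}^\infty e^{-|y-m|/4}d_a(m).
\end{equation}
\end{lemma}

Since $d_a(m)\le2d_a(x)$ for $m-1\le x\le m$, we have $\rho\in L^1\cap L^\infty$.

\begin{proof}
\emph{The operator $B$.}
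Let $0<\eta<\eps$ and $M=1+\sup|\varkappa|$. Let $\cal A$ consist of the active points with $\max(|\varkappa(a)|,|\varkappa(\bar a)|)\ge\eta$, and let $\cal E$ consist of the other points with $|\varkappa(a)|\ge\eta$. Both sets are finite. The first is invariant under complex conjugation, while the second is disjoint from its conjugate. So if $\chi$ is the indicator of a small open neighbourhood $U$ of $\cal E$, the kernel of $\chi JP_+\chi$ is bounded, and $\|\chi JP_+\chi\|\le\eta$ once $U$ is small enough.

The function $\omega_0(e^{i\theta})=i(1-\theta/\pi)e^{-i\theta}$, $0<\theta<2\pi$, has the jump $2i$ at $1$ and the Fourier coefficients $1/(\pi(n+1))$, $n\ge0$. Therefore
$\omega_1(\mu)=\omega(\mu)-\sum_{a\in\cal A}\kappa_a\omega_0(\bar a\mu)$
is continuous at the points of $\cal A$, and its Fej\'er means converge to it there. On any closed set, the upper limit of their uniform distance from $\omega_1$ does not exceed the largest jump of $\omega_1$ on that set. Correcting a Fej\'er mean by a small interpolation polynomial, we get a trigonometric polynomial $\omega_2$ such that $b=\omega_1-\omega_2$ vanishes on $\cal A$, $|b|\le M$ on $\T$, and $|b|\le2\eta$ outside $U$. Put $B=H(b)$. In $L^2(\T)$,
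\begin{equation}\label{B2}
\|(P_+bJ)^2\|\le\|bJP_+b\|\le4M\eta+M^2\eta<\eps^2
\end{equation}
if $\eta$ is small. Hence $\|B^n\|\le C\eps^n$.

\emph{The operator $L$.}
Put
\begin{equation}\label{e}
e_{a,x}(\mu)=\frac{\sqrt{1-r^2}}{\sqrt{2\pi}\,(1-r\bar a\mu)},\qquad r=\tanh(x/2).
\end{equation}
The operator $\int_0^\infty(\cdot,e_{a,x})e_{a,x}dx$ has matrix elements $\bar a^{n+m}/(\pi(n+m+1))$, so its symbol is $\omega_0(\bar a\mu)$. By Hilbert's inequality, $\int_0^\infty|(f,e_{a,x})|^2dx\le\|f\|^2$.

Fix square roots $\kappa_a^{1/2}$. To a real $a\in\cal A$ we assign the vector $\kappa_a^{1/2}e_{a,x}$ and the number $\sigma=\kappa_a$. To a non-real pair $a,\bar a\in\cal A$ we assign the two vectors and the two numbers
\[
2^{-1/2}\big(\kappa_a^{1/2}e_{a,x}\pm\kappa_{\bar a}^{1/2}e_{\bar a,x}\big),\qquad \sigma=\pm\kappa_a^{1/2}\kappa_{\bar a}^{1/2}.
\]
Finally, $H(\omega_2)$ is a finite symmetric matrix, so it is a finite sum $\sum(\cdot,v_l)v_l$ with polynomials $v_l$. We add the vectors $e^{-x/2}v_l$, with $\sigma=0$. These vectors together form the family $\varphi_{j,x}$, and $H=L^tL+B$.

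\emph{The estimates.}
We have $(e_{a,x},e_{\bar a,y})=\mathsf c(x-y)$. All other pairings of the vectors $e_{a,x}$ and $e^{-x/2}v_l$ are $O(e^{-(x+y)/2})$. This gives the first line of \eqref{est} for $\delta\le1/4$.

Let $q(\mu)=\prod_{a\in\cal A}|\mu-a|$, so that $qJ=Jq$. The operator $q^tP_+q^{-t}$ is bounded for $|\Re t|<1/2$, because $q^{2\Re t}$ is an $A_2$ weight \cite{HMW}. It is therefore analytic in this strip. By \eqref{B2} and continuity, there is $\delta\in(0,1/4]$ such that
$\|q^t(P_+bJ)^nq^{-t}\|\le C\eps^n$ for $t=\pm\delta$.

On the arcs at angular distance between $e^{-m-1}$ and $e^{-m}$ from $\bar a$, with $m$ large, we have
\[
|Je_{a,y}|^2\le Ce^{m-|y-m|},\qquad q\asymp e^{-m},\qquad b=\omega-\omega(\bar a_\pm)+O(e^{-m}).
\]
Away from $\bar a$ we have $Je_{a,y}=O(e^{-y/2})$. Summing over $m$, we find
\[
\|q^tbJ\varphi_{l,y}\|\le Ce^{-ty}\rho(y),\qquad\|q^{-t}\varphi_{j,x}\|\le Ce^{tx};
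\]
for the vectors $e^{-x/2}v_l$ these bounds are obvious. Thus
$|(\varphi_{j,x},B^n\varphi_{l,y})|\le C\eps^n\rho(y)e^{t(x-y)}$ for both values $t=\pm\delta$.
\end{proof}

{\bf 2.3.}
Consider the normal operator $A=\bigoplus_{j=1}^N\sigma_j\mathsf C$ in $\cal G$. Let $R$, $R_0$, $R_B$ be the resolvents of $H$, $A$, $B$, and let $Q$ be multiplication by $\rho^{1/2}$. For $|z|>\eps$ define
\[
V(z)=LL^t-A+\sum_{n\ge1}z^{-n}LB^nL^t,\qquad M(z)=LR_B(z).
\]
Then $V^t=V$ and
\begin{equation}\label{id}
M(z)L^t=-z^{-1}(A+V(z)),\quad M(z)(H-z)=-z^{-1}(A+V(z)-z)L .
\end{equation}
By \eqref{est} and symmetry, the kernel of $V$ satisfies
\begin{equation}\label{V}
|V(x,y;z)|\le C\min(\rho(x),\rho(y))\,e^{-\delta|x-y|}
\end{equation}
uniformly in $|z|\ge\eps'$, for any $\eps'>\eps$. So $V=QKQ$, where $K(z)$ is analytic and has kernel $O(e^{-\delta|x-y|})$.

Put $\Lambda(z)=QR_0(z)Q$. The operators $KQ^2$ and $Q\Gamma(z/\sigma_j)Q$ are Hilbert--Schmidt, and so is $K\Lambda$. We can therefore define
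\[
D(z)={\det}_2\big(I+K(z)\Lambda(z)\big),\qquad |z|>\eps,\quad z\notin\Sigma .
\]
We use the following facts \cite[Chapter 9]{Si}. The function $X\mapsto\det_2(I+X)$ is entire on the Hilbert--Schmidt class and vanishes exactly when $I+X$ is not invertible. Both this function and $\det_2(I+X)(I+X)^{-1}$ are bounded on bounded sets.

The function $D$ is analytic on a connected set and is non-zero for large $z$. By \eqref{g} and dominated convergence, $\Lambda$ and $D$ are continuous up to both sides of $\Sigma\setminus\cal T$. If $z\notin\Sigma$ and $D(z)\ne0$, then $z\notin\spec(H)$, and the resolvent identities give
\begin{equation}\label{res}
R=R_B+zM^tGM,\quad G=R_0-R_0QTQR_0,\quad T=(I+K\Lambda)^{-1}K=T^t ;
\end{equation}
here $G=(A+V-z)^{-1}$.

Multiplication of $H$ by a unimodular constant rotates the whole picture. So, when studying a neighbourhood of a point $\lambda_0$, we may suppose that $\lambda_0>0$.

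\section{Stationary wave operators}

\begin{theorem}\label{sim}
Let $\lambda_0\in\Sigma\setminus\cal T$ and $|\lambda_0|>\eps$. If neither of the two boundary values of $D$ at $\lambda_0$ is zero, then $\lambda_0$ is regular.
\end{theorem}

The proof occupies this section.

\medskip
{\bf 3.1.}
Let $\lambda_0>0$ and $n=n(\lambda_0)$. Choose a compact interval $\Delta'\subset(\eps,\infty)\setminus\cal T$ centred at $\lambda_0$ on which $D(\lambda\pm i0)\neq0$, and a smaller concentric interval $\Delta$. The subscripts $\pm$ on $T$ and $\Lambda$ denote the values at $\lambda\pm i0$. For $F$ analytic above and below $\Delta$, put
\[
[F](\lambda)=\lim_{\eta\to+0}\frac{F(\lambda+i\eta)-F(\lambda-i\eta)}{2\pi i},
\]
provided that the limit exists in $L^1(\Delta)$.

For the $n$ indices with $\sigma_j>\lambda_0$, define $k_j(\lambda)>0$ by $\sigma_j/\cosh\pi k_j=\lambda$. The operator $\mathsf F:\cal G\to L^2(\Delta';\C^n)$,
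\[
(\mathsf Fu)_j(\lambda)=\big(2|k_j'(\lambda)|/\pi\big)^{1/2}\int_0^\infty u_j(x)\sin(k_jx)\,dx,
\]
diagonalizes $A$ on $\Delta'$. The map $S(\lambda)h=(\mathsf FQh)(\lambda)$ is bounded from $\cal G$ \emph{onto} $\C^n$ and is continuous in $\lambda$.

Up to a function analytic near $\Delta$, the vector $QR_0(z)u$ is the Cauchy integral of $S^t\mathsf Fu\in L^2(\Delta';\cal G)$. So it has boundary values $u_\pm$ in $L^2(\Delta;\cal G)$, of norm at most $C\|u\|$. Moreover,
\[
u_+-u_-=2\pi iS^t\mathsf Fu,\qquad
T_+-T_-=-T_+(\Lambda_+-\Lambda_-)T_-=-2\pi i\,T_+S^tST_- .
\]
Define bounded operators $\Omega_\pm:\cal G\to L^2(\Delta;\C^n)$ by $\Omega_\pm u=\mathsf Fu-ST_\pm u_\pm$. We have $[(R_0u,v)]=\mathsf Fu\cdot\mathsf Fv$, where the dot is the bilinear product in $\C^n$. Also
\begin{multline*}
(T_+u_+,v_+)-(T_-u_-,v_-)\\
=(T_+(u_+-u_-),v_+)+((T_+-T_-)u_-,v_+)+(T_-u_-,v_+-v_-).
\end{multline*}
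Combining these formulas, we obtain
\begin{equation}\label{jG}
[(Gu,v)]=\Omega_-u\cdot\Omega_+v .
\end{equation}
The differences whose limit is taken here have $L^1(\Delta)$ norms at most $C\|u\|\|v\|$. Each of the functions $(G(\cdot\pm i\eta)u,v)$ has norm at most $C\eta^{-1/2}\|u\|\|v\|$.

If $u(z)=\sum z^mu_m$ is a Laurent series converging in $\cal G$ for $|z|>\eps$, we write $\Omega_\pm u(\lambda)$ for $\sum\lambda^m(\Omega_\pm u_m)(\lambda)$. By the bounds just given, \eqref{jG} extends termwise to such $u(z)$ and $v(z)$. Put
\[
Z_\pm f=\lambda^{1/2}\,\Omega_\pm M(\lambda)f .
\]
These operators are bounded from $\cal H$ to $L^2(\Delta;\C^n)$, and by \eqref{res}
\begin{equation}\label{jR}
[(Rf,f')]=Z_-f\cdot Z_+f',\qquad f,f'\in\cal H .
\end{equation}

\medskip
{\bf 3.2.}
The definition of $\Omega_\pm$ shows that
\[
\Omega_\pm Qh=S(I+K\Lambda_\pm)^{-1}h,\qquad\Omega_\pm(A-\lambda)u=-ST_\pm Qu .
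\]
Taking $h=K(\lambda)Qu$ and adding, we get $\Omega_\pm(A+V(\lambda)-\lambda)u=0$. Hence, by \eqref{id},
\[
Z_\pm H=\lambda Z_\pm,\qquad Z_\pm L^tQh=-\lambda^{1/2}S(I+K\Lambda_\pm)^{-1}h .
\]
Let $h$ run over a countable dense set. Since $S(\lambda)$ is onto, we see that for $\psi\in L^2(\Delta;\C^n)$
\begin{equation}\label{tot}
\psi\cdot Z_+f'=0\ \text{a.e. for every }f'\in\cal H\quad\Longrightarrow\quad\psi=0 .
\end{equation}

The wave operator $W=Z_+^t$ satisfies $HW=W\lambda$. Therefore $(R(z)W\psi,f')$ is the Cauchy integral of $\psi\cdot Z_+f'$, and $[(RW\psi,f')]=\psi\cdot Z_+f'$. By \eqref{jR} and \eqref{tot}, $Z_-W=I$. Thus $WZ_-$ is a bounded projection commuting with $H$. Its range is $\cal H_1=\Ran W$, and $W$ provides the required similarity. Its kernel is $\cal H_2=\ker Z_-$.

For $f\in\cal H_2$ the function $(R(z)f,f')$ is $O(|\Im z|^{-2})$, and its jump vanishes by \eqref{jR}. So it continues analytically across the interior of $\Delta$. By the uniform boundedness principle the resolvent of $H|_{\cal H_2}$ stays bounded as $z\to\lambda_0$. Hence $\lambda_0\notin\spec(H|_{\cal H_2})$. \qed

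\section{A uniqueness theorem}

{\bf 4.1.}
A function $p>0$ on $(0,\infty)$ is called \emph{admissible} if $x^{-2/5}p(x)$ is non-decreasing and $x^{-3/5}p(x)$ is non-increasing. We put $p(0)=0$. Such a function is continuous, increasing and subadditive.

For $m\ge1$ define $X_m$ by $p(X_m)=m$. Then $X_m/m$ increases and $X_m/m^{5/2}$ does not increase. Put $M_m=X_m^m$; all zeroth powers below are read as $1$. Using also that $p(x)\ge m(x/X_m)^{2/5}$ for $x\ge X_m$, we get, for any $c>0$,
\begin{equation}\label{M}
M_lM_m\le M_{l+m}\le C^{l+m}M_lM_m,\quad\sup_{x\ge0}\,(x+m)^me^{-cp(x)}\le C^mM_m .
\end{equation}
Since $\sum_mX_m^{-1/2}=\frac12\int_0^\infty\lfloor p(x)\rfloor x^{-3/2}dx$, condition \eqref{car} means that this series diverges.

Let $\cal C_p$ be the class of functions $\Phi(\zeta,w)$ that are analytic, for some $r_0>0$, in
\[
\{|\zeta|<r_0,\ \Re\zeta>0\}\times\{|w|<r_0,\ \Im w>0\}
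\]
and whose derivatives of each order $m$ are bounded there by $C^{m+1}M_m$. They extend smoothly to the boundary.

\begin{theorem}\label{U}
Let $p$ be admissible and satisfy \eqref{car}, and let $\Phi\in\cal C_p$. Suppose that $E(w)=\Phi(\sqrt w,w)$ is not identically zero. Then $|E(w)|\ge c|w|^\nu$ for some $\nu$ and all small $w$ with $\Im w\ge0$.
\end{theorem}

The conclusion is clear unless the Taylor series of $\Phi(\zeta,\zeta^2)$ at zero vanishes. We assume that it does and derive a contradiction. We may suppose that $|\Phi|\le1$.

\medskip
{\bf 4.2.}
We first prove that, for a sufficiently small $c_0>0$ and all $N\ge1$,
\begin{equation}\label{flat}
|E(w)|\le e^{-N}\quad\text{for}\quad0<w\le t_N:=c_0N/X_N .
\end{equation}

Let $F(\zeta)$ be analytic in the right half-disc and smooth up to its boundary. Put $s_0=2/r_0$ and $\tau=y^2/4$, $y\in\R$, and define a Borel transform by
\[
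\cal BF(y)=F(0)+\frac{\sqrt{\pi\tau}}{2\pi i}\int_{\Re s=s_0}e^{s\tau}s^{-1/2}\big(F(1/s)-F(0)\big)ds .
\]
Then $|\cal BF|\le Ce^{2s_0\tau}\sup(|F|+|F'|)$, and Laplace inversion gives
\begin{equation}\label{heat}
F(\zeta)=(4\pi\zeta)^{-1/2}\int_\R e^{-y^2/(4\zeta)}\cal BF(y)\,dy,\qquad0<\zeta\le(4s_0)^{-1}.
\end{equation}
In particular, $\cal B\zeta^l=l!\,y^{2l}/(2l)!$. If $F=O(\zeta^{l+1})$, the contour integral is a $C^l$ function of $\tau\in\R$ that vanishes for $\tau\le0$. It follows that $\cal BF$ is always smooth and even, that its derivatives are $O(e^{2s_0\tau})$, and that its Taylor series at zero is the termwise transform of that of $F$. The heat equation, \eqref{heat} and the injectivity of the Laplace transform now give $(\cal BF)''=\cal B(F')$.

Let $f_m(\zeta)=\partial_w^m\Phi(\zeta,0)/m!$. By the last identity and \eqref{M}, on every bounded interval
\[
|(\cal Bf_m)^{(j)}|\le C^{j+m+1}(X_m/m)^mX_j^{j/2}.
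\]
(Odd derivatives are estimated by integrating even ones from zero.) Put $\phi_m=\cal B(\zeta^{2m}f_m)$. By the convolution theorem, for $m\ge1$,
\begin{equation}\label{phim}
\phi_m(y)=\frac{\tau^{2m}}{(2m-1)!}\int_0^1(1-u)^{2m-1}u^{-1/2}\,\cal Bf_m(y\sqrt u)\,du .
\end{equation}
The Leibniz rule and the Cauchy estimates for $y^{4m}$ give, on bounded intervals,
\[
|\phi_m^{(j)}|\le C^{j+m+1}(X_m/m^3)^m\big(j+\sqrt{X_j}\big)^j .
\]
As $X_m/m^3\to0$, the function $\phi=\sum_m\phi_m$ is smooth, and $|\phi^{(j)}|\le C^{j+1}(j+\sqrt{X_j})^j$ on bounded intervals. Its Taylor series at zero is the transform of that of $\Phi(\zeta,\zeta^2)$, so it vanishes. By Cauchy's condensation test, $\sum(j+\sqrt{X_j})^{-1}$ diverges together with $\sum X_j^{-1/2}$. The Denjoy--Carleman theorem now yields $\phi\equiv0$.

Formula \eqref{phim} also shows that, for all $y$,
\[
|\phi_m|\le Ce^{2s_0\tau}(b_m\tau^2)^m,\qquad b_m=C_1X_m/m^3 .
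\]
The sequence $b_m$ decreases, and $b_m^m\le(N/m)^{3m}b_N^m\le e^{3N}b_N^m$ for $m\le N$. We claim that
\[
\Big|\sum_{m<N}\phi_m\Big|\le C^Ne^{2s_0\tau}(b_N\tau^2)^N .
\]
If $b_N\tau^2\ge1/2$, this follows by estimating each term. If $b_N\tau^2<1/2$, we use $\phi=0$ and estimate the sum over $m\ge N$ instead. Substitution in \eqref{heat} gives, for $0<\zeta\le(4s_0)^{-1}$,
\[
\Big|\sum_{m<N}\zeta^{2m}f_m(\zeta)\Big|\le(CX_N\zeta^2/N)^N .
\]
The remainder in Taylor's formula for $\Phi(\zeta,\cdot)$ at $w=\zeta^2$ obeys the same bound. This proves \eqref{flat}.

\medskip
{\bf 4.3.}
The function $U=-\ln|E|\ge0$ is superharmonic in an upper half-disc and majorizes the Poisson integral of its boundary values. Put
\[
I(r)=\int_0^rU(\lambda)\,d\lambda,\qquad Y(r)=I(r)/r^2 .
\]
Near zero the Poisson kernel of the half-disc is comparable with that of the half-plane. So, for small $r$,
\begin{equation}\label{pois}
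U(w)\ge c\,Y(r)\Im w,\qquad|w|\le2r,\quad\Im w>0 .
\end{equation}
In particular $I(r)<\infty$. Since $E(0)=0$, we have $Y(r)\to\infty$ as $r\to0$.

We claim that, for small $r$,
\begin{equation}\label{boot}
U(\lambda)\ge c\,p(Y(r)),\qquad r/2\le\lambda\le r .
\end{equation}
Let $N=\lfloor p(Y(r))\rfloor$, so that $X_N\le Y(r)$. If $t_N\ge r$, then \eqref{boot} follows from \eqref{flat}. If $t_N<r$, the disc $|w-\lambda|\le t_N/4$ lies in the right half-plane, and the function
\[
E_N(w)=\sum_{m<N}(\partial_2^m\Phi)(\sqrt w,\lambda)\frac{(w-\lambda)^m}{m!}
\]
is analytic in this whole disc. Here $\partial_2$ is the derivative in the second variable. If $c_0$ is small, then $|E_N|\le C$ in the disc and $|E-E_N|\le e^{-N}$ in its upper half. On the third of the boundary circle where $\Im w\ge t_N/8$, estimate \eqref{pois} gives $|E|\le e^{-cN}$. The mean value inequality for $\ln|E_N|$ yields $|E_N(\lambda)|\le Ce^{-cN}$, and \eqref{boot} follows.

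Write $I_j=I(2^{-j})$ and $Y_j=Y(2^{-j})$, for large $j$. Integrating \eqref{boot}, we find
\[
c\,\frac{p(Y_j)}{\sqrt{Y_j}}\le\frac{I_j-I_{j+1}}{\sqrt{I_j}}\le2\big(\sqrt{I_j}-\sqrt{I_{j+1}}\big).
\]
Hence $\sum p(Y_j)Y_j^{-1/2}<\infty$. But $Y_{j+1}\le4Y_j$ and $Y_j\to\infty$, so the intervals $[Y_j,4Y_j]$ cover a half-line. The integral of $p(x)x^{-3/2}$ over such an interval is at most $Cp(Y_j)Y_j^{-1/2}$. This contradicts \eqref{car} and proves Theorem~\ref{U}. \qed

\section{Main results}

{\bf 5.1.}
We recall that $\omega$ is any complex piecewise continuous function and $H=H(\omega)$.

\begin{theorem}\label{A}
$1^0$ If \eqref{dini} holds, then the closed set $\cal N\cap\Sigma$ has zero length.

$2^0$ Let $p$ be admissible and satisfy \eqref{car}. Suppose that $d_a(x)=O(e^{-c_ap(x)})$, $c_a>0$, for every active $a$. Then $\cal N$ has no accumulation points other than $0$, and $\bigcup_m\ker(H-\lambda)^m$ is finite-dimensional for every $\lambda\ne0$.
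\end{theorem}

\begin{theorem}\label{Bsa}
Let $\omega(\bar\mu)=\overline{\omega(\mu)}$.

$1^0$ If \eqref{dini} holds, then the a.c. part of $H$ is unitarily equivalent to multiplication by the independent variable in $\bigoplus_jL^2([0,\sigma_j])$, the sum being taken over the whole list of subs.~{\rm1.1}. There is no singular continuous spectrum. The eigenvalues outside $\cal T$ have finite multiplicities and accumulate at most at $\cal T$.

$2^0$ If $\int_0^\infty x\,d_a(x)dx<\infty$ for every active $a$, then all non-zero eigenvalues have finite multiplicities and accumulate at most at $0$.
\end{theorem}

To state the converse results, we say that $\omega$ has \emph{rate} $\varrho$ if it is smooth away from $\pm1$, has the jump $2i$ at both points $a=\pm1$, and
\[
\omega(\mu)-\omega(a_\pm)=O\big(\varrho\big(\big|\ln|\mu-a|\big|\big)\big),\qquad\mu\to a_\pm .
\]
Then $\Sigma=[0,1]$, and for the rates below $d_a=O(\varrho)$.

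\begin{theorem}\label{C}
$1^0$ Let $\varrho>0$ on $[0,\infty)$, $|\varrho'|\le\varrho/4$, $\varrho(x)\to0$ as $x\to\infty$, and $\int_0^\infty\varrho\,dx=\infty$. There is a symbol of rate $\varrho$ such that $H$ is not similar to a self-adjoint operator on any non-zero invariant subspace. In particular, $\Sigma\subset\cal N$.

$2^0$ Let $p$ be admissible, let the integral in \eqref{car} converge, and let $\lambda_0\in(0,1)$. There is a symbol of rate $e^{-p}$ such that $H$ has non-real eigenvalues converging to $\lambda_0$.

$3^0$ There is a symbol of rate $(1+x)^{-2}$ such that $H$ is self-adjoint and its eigenvalues accumulate at $1$.
\end{theorem}

{\bf 5.2.} \emph{Proof of Theorem~\ref{A}.}
It is enough to work in $|z|>\eps$, with $\eps>0$ arbitrary. Since $D\not\equiv0$, its boundary values vanish only on a set of zero length. So part $1^0$ follows from Theorem~\ref{sim}.

Under the assumptions of part $2^0$, formula \eqref{rho} and the subadditivity of $p$ give $\rho\le Ce^{-cp}$. Let $\lambda_0>\eps$ and $z=\lambda_0+w$, $\Im w>0$. In the operator $K(z)\Lambda(z)$ we regard the kernels of $\Gamma(z/\sigma_j)$ with $\sigma_j=\lambda_0$ as functions of $\zeta=\sqrt{z-\lambda_0}$, $\Re\zeta>0$. Everything else is regarded as a function of $w$. This defines a Hilbert--Schmidt valued function $\cal K(\zeta,w)$ of two independent variables, and
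\[
D(\lambda_0+w)=\Phi(\sqrt w,w),\qquad\Phi={\det}_2(I+\cal K).
\]

Let us check that $\Phi\in\cal C_p$. The only terms of $\cal K$ that need not be analytic in a full neighbourhood of zero come from \eqref{main}. In them $k$ is analytic near zero as a function of $\zeta$ or of $w$, and $\Im k\ge0$ in the corresponding half-disc. Cauchy's estimate on a circle of radius $cm/(t+m)$ bounds the $m$th derivative of $e^{ikt}$ by $C^m(t+m)^m$. Since $\rho(x)\rho(y)\le Ce^{-cp(x+y)}$, it follows from \eqref{M} that the derivatives of $\cal K$ of order $m$ have Hilbert--Schmidt norms at most $C^{m+1}M_m$.

Consequently the Taylor polynomial of $\cal K$ of degree $m$ at any point is bounded, uniformly in $m$, on the polydisc of radius $cm/X_m$ about that point. Replacing $\cal K$ by this polynomial does not change the derivatives of $\Phi$ of order $m$ at the centre. Cauchy's estimate on the polydisc shows that $\Phi\in\cal C_p$.

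Theorem~\ref{U} gives $|D(z)|\ge c|z-\lambda_0|^\nu$ in a closed upper half-disc centred at $\lambda_0$. The lower half-disc is treated in the same way, after complex conjugation. By \eqref{res} and Theorem~\ref{sim}, a punctured neighbourhood of $\lambda_0$ does not meet $\cal N$.

We also get $\|T(\lambda_0+i\eta)\|\le C\eta^{-\nu}$, and so $\|R(\lambda_0+i\eta)\|\le C\eta^{-\nu-2}$. Hence Jordan chains at $\lambda_0$ have length at most $\nu+2$. It remains to show that the eigenspace is finite-dimensional.

Let $Hf=\lambda f$, $\lambda>\eps$, and $u=Lf$. By \eqref{id}, $(A+V(\lambda)-\lambda)u=0$. Since $\lambda$ is not an eigenvalue of $A$, we have $\eta R_0(\lambda+i\eta)u\to0$. Therefore
\begin{equation}\label{eig}
f=-R_B(\lambda)L^tu,\qquad u=-R_0(\lambda+i0)V(\lambda)u .
\end{equation}
Thus $f\mapsto Qu$ maps the eigenspace injectively into $\ker(I+\Lambda(\lambda+i0)K(\lambda))$. This kernel is finite-dimensional because $\Lambda K$ is compact. \qed

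\medskip
{\bf 5.3.} \emph{Proof of Theorem~\ref{Bsa}.}
In Lemma~\ref{dec} we can now take $B$ and $H(\omega_2)$ real, each $v_l$ real or purely imaginary, and $\kappa_{\bar a}^{1/2}=\overline{\kappa_a^{1/2}}$ for non-real $a$. Then $L^*=L^t\mathsf J$, where $\mathsf J$ is a diagonal matrix of signs and $\mathsf J_{jj}=\sign\sigma_j$ if $\sigma_j\ne0$. So $\mathsf JV(\lambda)$ is self-adjoint for real $\lambda$.

Since $H$ may be replaced by $-H$, it suffices to consider a point $\lambda_0>\eps$. If $\lambda_0\notin\cal T$, put $\rho_1=\rho$. If $\lambda_0\in\cal T$, we make the assumption of part $2^0$ and put $\rho_1(x)=(1+x)\rho(x)$. In both cases $\rho_1\in L^1$. The function \eqref{main} is $O(\min(x,y))$, so $\Lambda(\lambda\pm i0)$ exists for all $\lambda$ near $\lambda_0$.

\emph{Decay of solutions.}
Let $\lambda$ be close to $\lambda_0$. Let $u$ be a bounded solution of the second equation \eqref{eig}, understood as an integral equation, with $\|Qu\|=1$. Put $v=V(\lambda)u$. The number $\langle\mathsf Jv,u\rangle$ is real. Substituting $u=-R_0(\lambda+i0)v$ and taking the imaginary part, we get
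\begin{equation}\label{van}
\int_0^\infty v_j(y)\sin(k_jy)\,dy=0\quad\text{whenever }\sigma_j>\lambda .
\end{equation}
For these components the first term on the right of \eqref{main} drops out. If $\lambda_0\in\cal T$ and $\lambda\ge\lambda_0$, the components with $\sigma_j=\lambda_0$ have $k=i\gamma$ with a small $\gamma\ge0$; we call them critical. For them \eqref{main} is $O(ye^{-\gamma|x-y|})$. If there are no critical components, we put $\gamma=0$. All the remaining kernels are $O(e^{-c|x-y|})$.

We need an elementary fact. Let $U\ge0$ be bounded, $h\ge0$, $0\le\beta\le1$, and
\begin{equation}\label{gr}
U(x)\le C\int_0^\infty e^{-\beta(x-y)_+}\rho_1(y)\big(h+U(y)\big)dy .
\end{equation}
Given $\theta\in(0,1)$, choose $y_\theta$ with $C\int_{y_\theta}^\infty\rho_1\le\theta/2$. The part of the integral operator over $y>y_\theta$ maps each of the functions $1$ and $e^{-\beta x}$ to at most $\theta/2$ times itself. Iteration gives
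\[
U(x)\le\theta h+C_\theta e^{-\beta x}\Big(h+\int_0^{y_\theta}U\,dy\Big).
\]

By \eqref{V} and \eqref{van}, $U=|u|$ satisfies \eqref{gr} with $h=0$ and $\beta=\gamma$. So $|u(x)|\le Ce^{-\gamma x}$. We may now split \eqref{main} into its two terms in the critical components as well. The first term contributes $\mathbf ce^{-\gamma x}$ to $u$, where $\mathbf c\in\C^N$ has only critical components and $|\mathbf c|\le C$. The second term vanishes for $y<x$ and is $O(ye^{\gamma(y-x)})$ for $y>x$. Hence $U=|e^{\gamma x}u-\mathbf c|$ satisfies \eqref{gr} with $h=|\mathbf c|$ and a fixed $\beta>0$. Thus, uniformly in $\lambda$ and $u$,
\begin{equation}\label{as}
|u(x)-\mathbf ce^{-\gamma x}|\le\theta|\mathbf c|e^{-\gamma x}+C_\theta e^{-\beta x}.
\end{equation}

\emph{The continuous spectrum.}
Suppose that $\lambda_0\notin\cal T$ and $D(\lambda_0+i0)=0$. Take $h\ne0$ in the kernel of $I+K\Lambda_+$. Then $u=-R_0(\lambda_0+i0)Qh$ is a non-zero bounded solution as above, with $\mathbf c=0$. By \eqref{as}, $u\in\cal G$, and $(A+V-\lambda_0)u=0$. By \eqref{id}, the vector $f=-R_BL^tu$ satisfies $Lf=u$ and $Hf=\lambda_0f$. The case $D(\lambda_0-i0)=0$ is the same. So $\cal N\setminus\cal T$ consists of eigenvalues, and $\cal N$ is countable. This proves the assertions about the a.c. and singular continuous spectra.

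\emph{The eigenvalues.}
Suppose that $f_n$ are orthogonal eigenvectors with eigenvalues $\lambda_n\to\lambda_0$. The functions $u_n=Lf_n$ are bounded; normalize them by $\|Qu_n\|=1$. Let $\mathbf c_n$ and $\gamma_n$ be as in \eqref{as}. Then $\gamma_n\to0$. If $\gamma_n=0$, then $\mathbf c_n=0$, because $u_n\in L^2$. Passing to a subsequence, we may assume that $\mathbf c_n$ converges and $\Re\langle\mathbf c_n,\mathbf c_m\rangle\ge|\mathbf c_n||\mathbf c_m|/2$.

Fix a small $\theta$ and write $u_n=u_n'+u_n''$, where
\[
|u_n'-\mathbf c_ne^{-\gamma_nx}|\le\theta|\mathbf c_n|e^{-\gamma_nx},\qquad|u_n''|\le C_\theta e^{-\beta x}.
\]
The first formula \eqref{eig} gives a corresponding splitting $f_n=f_n'+f_n''$. The operator $L^te^{-\beta x/2}$ is Hilbert--Schmidt, so we may assume that $f_n''$ converges in norm.

Scalar products of these vectors are computed by means of the operator
$\lambda_n\lambda_m\mathsf JLR_B(\lambda_m)R_B(\lambda_n)L^t$. By \eqref{est}, its kernel is $\diag(|\sigma_j|)\,\mathsf c(x-y)$ plus a term bounded in $L^1(\R_+^2)$. Since $\mathsf c>0$ and $\theta$ is small, we obtain for $n\ne m$
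\[
0=\Re\langle f_n,f_m\rangle\ge c\,\frac{|\mathbf c_n||\mathbf c_m|}{\gamma_n+\gamma_m}+\Re\langle f_n'',f_m''\rangle-C(|\mathbf c_n|+|\mathbf c_m|),
\]
where $0/0$ is read as $0$. This forces first $\mathbf c_n\to0$ and then $f_n''\to0$. But $A+V$ is bounded in $L^\infty$, so
\[
Qu_n=\lambda_n^{-1}Q(A+V(\lambda_n))u_n'+QLf_n''\to0 .
\]
This contradicts the normalization. \qed

\section{Counterexamples}

Here we prove Theorem~\ref{C}.

\medskip
{\bf 6.1.}
Let $e_x=e_{1,x}$ be given by \eqref{e}, now for all $x\in\R$, and let $(Lf)(x)=(f,e_x)$. The operator $L:\cal H\to L^2(\R)$ is bounded and injective, and $LL^*$ is convolution with $\mathsf c$. Let $d\mathsf s=dx+d\nu$, where $\nu$ is a finite complex measure or has a bounded density. Put
\[
Hf=\int_\R(f,e_x)e_x\,d\mathsf s(x).
\]
The Hankel operator $(\cdot,e_x)e_x$ has the symbol
\[
\frac{1-r^2}{2\pi}\Big(\frac1{1-r\mu}-\frac{\bar\mu^2}{1-r\bar\mu}\Big)=\frac{i\bar\mu\sign\theta}{\pi\cosh(x-X)},
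\]
where $\mu=e^{i\theta}$, $0<|\theta|<\pi$, and $X=\ln\cot(|\theta|/2)$. Hence $H=H(\omega)$ with
\[
\omega(\mu)=i\bar\mu\sign\theta\,\Big(1+\frac1\pi\int_\R\frac{d\nu(x)}{\cosh(x-X)}\Big).
\]
Near $a=\pm1$ we have $|X|=\big|\ln|\mu-a|\big|+O(1)$. So in parts $1^0$ and $3^0$ the symbol has the required rate $\varrho$ if the density of $\nu$ is $O(\varrho(|x|))$. In part $2^0$ it has rate $e^{-p}$ if $\int e^{p(|x|)}d|\nu|<\infty$.

\medskip
{\bf 6.2.} \emph{Part $1^0$.}
Extend $\varrho$ evenly, and take the density $\mathsf s=1+i\varrho$. It suffices to show that $f=0$ whenever $f(t)=e^{itH}f$ is bounded for $t\in\R$.

Put $u(t)=Lf(t)$. Since $\frac d{dt}\|f(t)\|^2=-2\int\varrho|u(t)|^2dx$, we have $u\in L^2(\R;L^2(\varrho\,dx))$. Moreover $u'=i\mathsf c*(\mathsf su)$, and convolution with $\mathsf c$ is bounded in $L^2(\varrho\,dx)$. So for a.e. $\lambda$ the Fourier transform $\psi$ of $u$ in $t$ satisfies
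\[
\psi\in L^2(\varrho\,dx),\qquad\mathsf c*(\mathsf s\psi)=\lambda\psi .
\]
Multiply this equation by $\overline{\mathsf s\psi}$, integrate over $(-Y,Y)$ and take imaginary parts. We get
\begin{align*}
|\lambda|\int_{-Y}^Y\varrho|\psi|^2dx
&\le C\iint_{|x|<Y<|y|}e^{-|x-y|/2}|\psi(x)\psi(y)|\,dx\,dy\\
&\le C\int_\R e^{-||x|-Y|/2}|\psi(x)|^2dx .
\end{align*}
The last expression is integrable with respect to the infinite measure $\varrho(Y)dY$ on $\R_+$, while the first is non-decreasing in $Y$. Hence $\psi=0$ for a.e. $\lambda$. So $u=0$ and $f=0$.

\medskip
{\bf 6.3.} \emph{Part $2^0$: an auxiliary algebra.}
Choose $x_j\to\infty$ with $\sum_j\int_{x_j}^\infty p(x)x^{-3/2}dx<\infty$, and put
\[
P(x)=\sum_j\min\big(p(x),\,x\,p(x_j)/x_j\big).
\]
The function $P$ increases and $P(x)/x$ does not, so $P$ is subadditive. Also $P/p\to\infty$ at infinity, and $\int_0^\infty P(x)x^{-3/2}dx<\infty$. Let $\cal W$ be the Banach algebra of Laplace transforms $\int_{[0,\infty)}e^{-\xi t}d\nu(t)$, $\xi>0$, with the norm $\int e^Pd|\nu|$.

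\begin{lemma}\label{seq}
There are numbers $\xi_n\downarrow0$ and a function in $\cal W$ that takes the value $\xi_n$ at each point $\xi_n$.
\end{lemma}

\begin{proof}
Since $\int_\R P(u^2+1)(u^2+1)^{-1}du<\infty$, there is an outer function $\Psi$ in the upper half-plane with $|\Psi(u)|=e^{-2P(u^2+1)}$ on $\R$. Its products with polynomials are bounded in the half-plane. Let $\nu_0$ be the image of the measure
\[
\Psi(u)\big(A_1(u-i)^{-1}+A_2(u-i)^{-2}\big)du
\]
under the map $t=u^2+1$. Then $\int t^me^Pd|\nu_0|<\infty$ for all $m$. By residues, the moments of $\nu_0$ of order $m\ge2$ vanish. As $\Psi(i)\ne0$, we can choose $A_1,A_2\in\C$ so that $\int d\nu_0=0$ and $\int t\,d\nu_0=-1$.

Put $F(\xi)=\xi-\int e^{-\xi t}d\nu_0$. By Taylor's formula, for $m\ge1$,
\[
\xi^{-m}F(\xi)=\delta_{m1}-(-1)^m\int d\nu_0(t)\int_0^t\frac{(t-t')^{m-1}}{(m-1)!}e^{-\xi t'}dt'\in\cal W .
\]
If $\xi_{n+1}\le\xi_n/2$, then $\prod_n(1-\xi_n/\xi)=1+\sum_{m\ge1}a_m\xi^{-m}$ with $|a_m|\le2^m\xi_1\cdots\xi_m$. If $\xi_n$ decreases fast enough, the series $\sum a_m\xi^{-m}F$ converges in $\cal W$. Then $\xi-F(\xi)\prod_n(1-\xi_n/\xi)$ is the required function.
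\end{proof}

Let $\cal Y$ be the quotient of $\cal W$ by the closed ideal of functions vanishing at all $\xi_n$. It is a unital Banach algebra of sequences, and it contains $\boldsymbol\xi=(\xi_n)$ by Lemma~\ref{seq}.

\medskip
{\bf 6.4.} \emph{Part $2^0$: the construction.}
Let $\lambda_0=1/\cosh\pi k_0$, $k_0>0$. For a large parameter $\ell$ put
\[
\mathbf k=(k_n)=k_0+i\boldsymbol\xi/(2\ell)\in\cal Y .
\]
The constants below do not depend on $\ell$. If $F$ is analytic in a fixed disc about $k_0$, its Taylor series gives $\|F(\mathbf k)-F(k_0)\|\le C\ell^{-1}\sup|F|$. In particular $\|\alpha(\mathbf k)^{\pm1}\|\le C$ and $\|g_1(x;\mathbf k)\|\le Ce^{-|x|}$. By the definition of the norm, $\|e^{i\mathbf kt}\|\le e^{P(t/(2\ell))}$ for $t\ge0$.

Consider measures $v$ on $[\ell,\infty)$ with the norm $\|v\|=\int e^{P(x/\ell)}d|v|$. The map
\[
\cal Lv=\int e^{2i\mathbf kx}dv(x)
\]
is onto $\cal Y$, and every $y$ has a preimage of norm at most $C_1\|y\|$. Indeed, take a measure representing $e^{\boldsymbol\xi}y$, translate it by $1$, dilate it by $\ell$, and multiply it by $e^{-2ik_0x}$.

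With $g=g(\cdot\,;\mathbf k)$, define the Born series
\[
\mathbf m(v)=g(0)+\sum_{j\ge1}(-1)^j\!\int g(x_1)g(x_1-x_2)\cdots g(x_{j-1}-x_j)g(x_j)\,dv(x_1)\cdots dv(x_j).
\]
Expand each factor by \eqref{g}. In each of the resulting products the exponentials combine into a single factor $e^{i\mathbf kt}$ with $0\le t\le2(x_1+\dots+x_j)$. Its norm is at most $\prod_ie^{P(x_i/\ell)}$. So the $j$th term is a $j$-linear form in $v$, with values in $\cal Y$, of norm at most $C^{j+1}$. The linear term is $-\alpha(\mathbf k)^2\cal Lv+O(e^{-\ell}\|v\|)$.

The equation $\mathbf m(v)=g(0;k_0)$ can therefore be written as
\[
\cal Lv=y_0+\cal R(v),\qquad\|y_0\|\le C/\ell .
\]
Here $\cal R(0)=0$, and $\cal R$ has Lipschitz constant at most $C(e^{-\ell}+r)$ on the ball of small radius $r$. We solve it by Graves' iteration \cite{Gr}. Put $v_0=0$, and choose $v_{j+1}$ with
\[
\cal Lv_{j+1}=y_0+\cal R(v_j),\qquad\|v_{j+1}-v_j\|\le C_1\|\cal L(v_{j+1}-v_j)\| .
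\]
For large $\ell$ this sequence converges geometrically to a solution $v$ with $\|v\|\le C/\ell$. Fix such an $\ell$. Since $P(x/\ell)\ge P(x)/\ell\ge p(x)$ for large $x$, we have $\int e^pd|v|<\infty$.

The number $g(0;k_0)=\alpha(k_0)(1+ik_0)$ is not zero. Take $\nu=v-\delta_0/g(0;k_0)$, where $\delta_0$ is the unit mass at zero. The corresponding symbol has rate $e^{-p}$.

Let $g_n=g(\cdot\,;k_n)$ and $z_n=1/\cosh\pi k_n$. The equation $u=g_n-g_n*(uv)$ is solved by a uniformly convergent Neumann series. The value $u(0)$ is the $n$th coordinate of $\mathbf m(v)$, that is, $g(0;k_0)$. Hence $u\ne0$ and $u=-g_n*(u\nu)$. As $\Im k_n>0$, we have $u\in L^2$, and the Fourier transform turns the last equation into
\[
\mathsf c*u+\mathsf c*(u\nu)=z_nu .
\]
The vector $f=\int u(x)e_x\,d\mathsf s(x)$ thus satisfies $Lf=z_nu\neq0$ and $Hf=z_nf$. The numbers $z_n$ are non-real and tend to $\lambda_0$.

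\medskip
{\bf 6.5.} \emph{Part $3^0$.}
Take the density $\mathsf s=1+M/(1+x^2)$. The non-zero parts of $H=L^*\mathsf sL$ and $\mathsf s^{1/2}LL^*\mathsf s^{1/2}$ are unitarily equivalent. Since $1/\cosh\pi\xi\ge1-\pi^2\xi^2/2$,
\[
\langle LL^*u,u\rangle-\int\mathsf s^{-1}|u|^2dx\ge\int\Big((1-\mathsf s^{-1})|u|^2-\frac{\pi^2}2|u'|^2\Big)dx .
\]
Let $0\ne\chi\in C_0^\infty(1,2)$. If $M$ and then $j_0$ are large, the right-hand side is positive definite on the span of the functions $\chi(2^{-j}x)$, $j\ge j_0$. So $H$ has infinitely many eigenvalues above $1$. They accumulate at $1$ because $\Sigma=[0,1]$. \qed

\section{Infinite matrices}

The use of mean square deviations allows us to pass from matrix elements to symbols without losing a logarithm.

\begin{theorem}
Let $\varrho(x)=(1+x)^{-\alpha_0}$ with $\alpha_0>1$, or $\varrho=e^{-p}$ with $p$ admissible. Let $\cal S\subset\T$ be finite, $\kappa_a\in\C$, and
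\[
h_n=\frac1{\pi(n+1)}\sum_{a\in\cal S}\kappa_a\bar a^{\,n}+\tilde h_n,\qquad\tilde h_n=O\big(n^{-1}\varrho(\ln n)\big).
\]
Then the matrix $(h_{n+m})$ has a symbol that is continuous outside $\cal S$, has the jumps $2i\kappa_a$, and satisfies $d_a=O(\varrho)$ for $a\in\cal S$.
\end{theorem}

\begin{proof}
Choose polynomials $l_a$ with $l_a(\bar a')=\delta_{aa'}$ for $a,a'\in\cal S$, and put
\[
\psi_n(\mu)=\mu^n-\bar\mu^{\,n+1}\sum_{a\in\cal S}a^{2n+1}l_a(\bar\mu),\qquad\tilde\omega=\sum_{n\ge0}\tilde h_n\psi_n .
\]
The function $\tilde\omega$ is continuous, vanishes on $\cal S$, and has the Fourier coefficients $\tilde h_n$ for $n\ge0$. For $a\in\cal S$ we have $|\psi_n(\mu)|\le C(n+1)|\mu-a|$. So the sum over $n\le e^x$ is $O(\varrho(x))$ for $|\mu-a|\le e^{-x}$. By Parseval's identity, the sum over $n>e^x$ has norm $O(e^{-x/2}\varrho(x))$ in $L^2(\T)$. Hence $\tilde\omega(\mu)+\sum_a\kappa_a\omega_0(\bar a\mu)$, with $\omega_0$ as in the proof of Lemma~\ref{dec}, is the required symbol.
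\end{proof}

Thus parts $1^0$ of Theorems~\ref{A} and \ref{Bsa} apply for $\alpha_0>1$, and part $2^0$ of Theorem~\ref{Bsa} applies for $\alpha_0>2$. (For real $h_n$, take $\cal S$ invariant under conjugation and average $\omega(\mu)$ with $\overline{\omega(\bar\mu)}$.) Part $2^0$ of Theorem~\ref{A} applies if $\tilde h_n=O(n^{-1}e^{-c\sqrt{\ln n}})$. For real matrices, \cite{PY} requires $\alpha_0>2$ for the a.c. spectrum and $\alpha_0>3$ for the singular spectrum, and suggests that these conditions are not optimal.

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa (4) {\bf 2} (1975), 151--218.

\bibitem{BFV} A.~Borichev, R.~Frank, A.~Volberg, \emph{Counting eigenvalues of Schr\"odinger operator with complex fast decreasing potential}, arXiv:1811.05591.

\bibitem{Ca} L.~Carleson, \emph{Sets of uniqueness for functions regular in the unit circle}, Acta Math. {\bf 87} (1952), 325--345.

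\bibitem{EG} I.~Egorova, L.~Golinskii, \emph{On limit sets for the discrete spectrum of complex Jacobi matrices}, arXiv:math/0502544.

\bibitem{FF} J.~Faupin, N.~Frantz, \emph{Spectral decomposition of some non-self-adjoint operators}, Ann. H. Lebesgue {\bf 6} (2023), 1115--1167.

\bibitem{Gr} L.~M.~Graves, \emph{Some mapping theorems}, Duke Math. J. {\bf 17} (1950), 111--114.

\bibitem{Ho1} J.~S.~Howland, \emph{Spectral theory of self-adjoint Hankel matrices}, Michigan Math. J. {\bf 33} (1986), 145--153.

\bibitem{Ho2} J.~S.~Howland, \emph{Spectral theory of operators of Hankel type. I, II}, Indiana Univ. Math. J. {\bf 41} (1992), 409--426, 427--434.

\bibitem{HMW} R.~Hunt, B.~Muckenhoupt, R.~Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. {\bf 176} (1973), 227--251.

\bibitem{KY} T.~Kako, K.~Yajima, \emph{Spectral and scattering theory for a class of non-selfadjoint operators}, Sci. Papers College Gen. Ed. Univ. Tokyo {\bf 26} (1976), 73--89.

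\bibitem{Ka} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. {\bf 162} (1966), 258--279.

\bibitem{Pa} B.~S.~Pavlov, \emph{On a non-selfadjoint Schr\"odinger operator. I, II} (Russian), Probl. Mat. Fiz. {\bf 1} (1966), 102--132; {\bf 2} (1967), 133--157.

\bibitem{Po} S.~C.~Power, \emph{The essential spectrum of a Hankel operator with piecewise continuous symbol}, Michigan Math. J. {\bf 25} (1978), 117--121.

\bibitem{PY} A.~Pushnitski, D.~Yafaev, \emph{Spectral and scattering theory of self-adjoint Hankel operators with piecewise continuous symbols}, J. Operator Theory {\bf 74} (2015), 417--455; arXiv:1408.2361.

\bibitem{Ro} R.~V.~Romanov, \emph{On instability of the absolutely continuous spectrum of dissipative Schr\"odinger operators and Jacobi matrices}, St. Petersburg Math. J. {\bf 17} (2006), 325--341.

\bibitem{Si} B.~Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

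\bibitem{So} S.~Sodin, \emph{On the number of zeros of functions in analytic quasianalytic classes}, arXiv:1902.05016.

\bibitem{Y} D.~R.~Yafaev, \emph{Spectral and scattering theory for perturbations of the Carleman operator}, St. Petersburg Math. J. {\bf 25} (2014), 339--359; arXiv:1210.5709.

\end{thebibliography}

\end{document}
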